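\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ged}{ged}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\Torreg}{Torreg}
\DeclareMathOperator{\ASreg}{ASreg}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfl}{\mathfrak{l}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dfg}[1]{\mathsf{D}^{\mathrm{b}}_{\mathrm{fg}}(#1\textup{-Gr})}

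\begin{document}

\title{A short proof of the weighted regularity identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian connected graded algebra with a balanced
dualizing complex. Kirkman, Won and Zhang proved that
$\CMreg_\xi(X)=\Torreg_\xi(X)+\CMreg_\xi(A)$ for complexes $X$ of finite
projective dimension when $0\le\xi\le1$ or $\xi\ll0$, and Wu and Yi
extended this to all $\xi\le1$. We prove the identity for all $\xi\le 1$
by one degree count in one complex, with no spectral sequence and no
induction on projective dimension. A second short argument shows that
$A$ is Artin--Schelter regular as soon as its weighted Artin--Schelter
regularity vanishes for one real weight, which answers a question of
Kirkman, Won and Zhang.
\end{abstract}

\subjclass[2020]{16E10, 16E65}
\keywords{Castelnuovo--Mumford regularity, Tor-regularity, minimal free
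resolution, Auslander--Buchsbaum formula, Artin--Schelter regular algebra}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

Fix a field $\Bbbk$ and a noetherian connected graded $\Bbbk$-algebra $A$,
and put $\fm=A_{\ge1}$. The size of a complex of graded $A$-modules can be
measured by the degrees in its minimal free resolution, or by the degrees
in its local cohomology. Kirkman, Won and Zhang \cite{KWZ2} introduced a
real parameter into both measurements and compared the results. The
purpose of this paper is to give a short proof of their main identity.

For a graded vector space $V$, let $\deg V$ and $\ged V$ be the supremum
and the infimum of $\{m\mid V_m\ne0\}$. Thus $\deg 0=-\infty$ and
$\ged 0=\infty$. Let $\Dfg{A}$ be the bounded derived category of
complexes of graded left $A$-modules with finitely generated cohomology.

\begin{definition}[{\cite[Definition 0.2]{KWZ2}}]
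\label{def0.1}
For $\xi\in\mathbb R$ and $0\ne X\in\Dfg{A}$, put
$t_j(X)=\deg\Tor^A_j(\Bbbk,X)$ and
\begin{align*}
\Torreg_\xi(X)&=\sup_{j}\{t_j(X)-\xi j\},\\
\CMreg_\xi(X)&=\sup_{i}\{\deg H^i_\fm(X)+\xi i\},\\
\ASreg_\xi(A)&=\Torreg_\xi(\Bbbk)+\CMreg_\xi(A).
\end{align*}
\end{definition}

\begin{theorem}[Theorem \ref{thm2.2}]
\label{thm0.2}
Suppose that $A$ has a balanced dualizing complex, or more generally that
$\deg H^i_\fm(A)<\infty$ for every $i$. If $0\ne X\in\Dfg{A}$ has finite
projective dimension, then for every $\xi\le1$,
\[
\CMreg_\xi(X)=\Torreg_\xi(X)+\CMreg_\xi(A).
\]
\end{theorem}

This contains both parts of \cite[Theorem 0.4]{KWZ2}. The version for pairs
of weights $(\xi_0,\xi_1)$ with $\xi_0>0$ \cite[Theorem 3.10]{KWZ2} is
obtained by taking $\xi=\xi_1/\xi_0$ and multiplying by $\xi_0$.

For $\xi=1$ the identity goes back to R\"omer \cite[Theorem 4.2]{Ro} in the
commutative case. Nguyen \cite[Theorem 5.1]{Ng} gave a short proof for
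complexes over commutative standard graded algebras, which relies on
commutativity. The noncommutative statement for $\xi=1$ was announced in
\cite[Proposition 5.6]{DW} and proved in \cite[Theorem 0.7]{KWZ1}.

The weighted proof in \cite{KWZ2} obtains the inequality $\le$ from a
spectral sequence. It proves $\ge$ for $0<\xi<1$ by a three-case induction
on projective dimension, reaches $\xi=0,1$ by continuity, and treats
$\xi\ll0$ separately. The closest earlier work is that of Wu and Yi
\cite[Theorem 1.8]{WY}, to whom the full range $\xi\le1$ is due. They assume
a balanced dualizing complex $R$, and they also treat algebras with $A_0$
semisimple. They put $Y=R$ in a formula for the weighted degree of
$\RHom_A(X,Y)$ \cite[Proposition 1.5(2)]{WY}. According to their
introduction, on which our comparison is based, their formulas of this
kind are derived from spectral sequences and two preparatory lemmas.

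We also use a Hom complex, but we resolve \emph{both} of its arguments by
minimal free complexes. Then no nonzero boundary lies in the lowest degree
of any term. For such a complex, $\CMreg_\xi(X)$ can be read from the terms
without computing cohomology, and the answer is visibly $\Torreg_\xi(X)$
plus a constant independent of $X$. The passage from cohomology to terms
(Lemma \ref{lem2.1}) is an idea of J{\o}rgensen \cite[Theorem 5.1]{Jo2},
who used it for minimal free complexes; weighted versions are
\cite[Theorem 4.5]{KWZ2} and \cite[Theorem 1.2]{WY}. Our observation is that
it needs no module structure. It therefore applies to the Hom complex
itself, and this one application proves the whole identity. The same count
gives the refined Auslander--Buchsbaum formula and
\cite[Theorem 0.8]{KWZ2}; see Corollary \ref{cor2.4}.

Our second result concerns $\ASreg_\xi(A)$. Write
$\depth X=\inf\{i\mid H^i_\fm(X)\ne0\}$.

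\begin{theorem}
\label{thm0.3}
Suppose that $A$ has a balanced dualizing complex, or more generally that
$\depth A<\infty$. Then $\ASreg_\xi(A)\ge0$ for all $\xi\in\mathbb R$, and
the following conditions are equivalent.
\begin{enumerate}
\item $A$ is Artin--Schelter regular.
\item $\ASreg_\xi(A)=0$ for every $\xi\le1$.
\item $\ASreg_\xi(A)=0$ for some $\xi\in\mathbb R$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 0.6]{KWZ2}, which builds on \cite{DW,KWZ1}, the implication
(3)$\Rightarrow$(1) requires that $\xi\le1$ or that $A$ be Cohen--Macaulay,
and the authors ask whether these restrictions can be dropped. They are
still present in \cite[Theorems 1.9 and 1.10]{WY}. Theorem \ref{thm0.3}
removes them.

Section \ref{sec1} collects standard material. Theorem \ref{thm0.2} is
proved in Section \ref{sec2} and Theorem \ref{thm0.3} in Section
\ref{sec3}. Section \ref{sec4}, which is not used elsewhere, records the
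inequalities that hold for arbitrary weights and complexes.

\section{Preliminaries}
\label{sec1}

Modules, $\Hom$ and $\Ext$ are graded, and modules are left modules unless
we say otherwise. We write $Y_n=Y^{-n}$ and $H_n(Y)=H^{-n}(Y)$ for a complex
$Y$. The graded $\Bbbk$-dual of $V$ is $V'$, so $\ged V'=-\deg V$. Local
cohomology is the right derived functor of the $\fm$-torsion functor
$\Gamma_\fm$.

A complex $P$ of free modules is \emph{minimal} if $d(P)\subseteq\fm P$. We
use the standard existence of minimal free resolutions in the following
form. If $Y_n=0$ for $n\ll0$ and $\ged H_n(Y)>-\infty$ for all $n$, then
there is a quasi-isomorphism $P\to Y$ with $P$ minimal free, $P_n=0$ for
$n\ll0$, and $\ged P_n>-\infty$ for all $n$. (One builds $P$ term by term,
taking a minimal free cover of the first remaining homology module of the
mapping cone.)

The minimal free resolution $F$ of $X\in\Dfg{A}$ has finitely generated
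terms. The largest degree of a basis element of $F_j$ is $t_j(X)$, and
$\pdim X=\sup\{j\mid F_j\ne0\}$. Since $\Hom_A(A(-s),N)=N(s)$, every module
$N$ with $\ged N>-\infty$ satisfies
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\ged\Hom_A(F_j,N)=\ged N-t_j(X).
\end{equation}

Following \cite{AS}, $A$ is \emph{AS Gorenstein of type $(d,\bfl)$} if, on
each side, it has injective dimension $d$ and $\Ext^i_A(\Bbbk,A)$ is
$\Bbbk(\bfl)$ for $i=d$ and zero otherwise. In that case
\cite[Theorem 8.1]{AZ} gives
\begin{equation}
\label{E1.0.2}\tag{E1.0.2}
H^i_\fm(A)=0\ \text{ for } i\ne d,\qquad \deg H^d_\fm(A)=-\bfl.
\end{equation}
Such an algebra is \emph{AS regular} if its global and Gelfand--Kirillov
dimensions are finite.

\begin{hypothesis}
\label{hyp1.1}
For every $i$, we have $\deg H^i_\fm(A)<\infty$.
\end{hypothesis}

If $A$ has a balanced dualizing complex, then that complex is
$\mathrm R\Gamma_\fm(A)'$ \cite[Theorem 6.3]{VdB}. It is nonzero and has
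finitely generated cohomology, so $\depth A<\infty$ and Hypothesis
\ref{hyp1.1} holds. Sections \ref{sec2} and \ref{sec3} need nothing else
about dualizing complexes. The next lemma is the elementary case of local
duality \cite[Theorem 5.1]{VdB}, and we include its proof.

\begin{lemma}
\label{lem1.2}
Assume Hypothesis \ref{hyp1.1}, and let $P$ be a minimal free resolution of
the complex of left modules $\mathrm R\Gamma_\fm(A)'$. If $F$ is a bounded
complex of finitely generated free modules, then
$H^n_\fm(F)'\cong H_n(\Hom_A(F,P))$ for all $n$.
\end{lemma}

\begin{proof}
Let $A\to I$ be an injective resolution of graded bimodules, so that
$\mathrm R\Gamma_\fm(A)'=\Gamma_\fm(I)'$. Its homology modules are the
$H^n_\fm(A)'$, so $P$ exists by Hypothesis \ref{hyp1.1}. The terms of $I$
are injective as left modules, and each term of $I\otimes_AF$ is a finite
sum of shifts of them. Hence $I\otimes_AF$ is an injective resolution of
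$F$, and
\[
\Gamma_\fm(I\otimes_AF)'=(\Gamma_\fm(I)\otimes_AF)'
\cong\Hom_A(F,\Gamma_\fm(I)').
\]
Finally, $\Hom_A(F,-)$ preserves the quasi-isomorphism
$P\to\Gamma_\fm(I)'$.
\end{proof}

\section{Weighted equalities}
\label{sec2}

We start with a statement about vector spaces.

\begin{lemma}
\label{lem2.1}
Let $G$ be a complex of graded vector spaces with $G_n=0$ for $n\ll0$ and
$g_n:=\ged G_n>-\infty$ for all $n$. Suppose that, for each $n$, every
nonzero homogeneous boundary in $G_n$ has degree greater than $g_n$. Then
for $\xi\le1$ and $w\in\mathbb Z\cup\{\infty\}$,
\[
\sup_{n\le w}\{\xi n-\ged H_n(G)\}=\sup_{n\le w}\{\xi n-g_n\}.
\]
\end{lemma}

\begin{proof}
Since $\ged H_n(G)\ge g_n$, the left side is at most the right side.
Conversely, fix $n\le w$ with $G_n\ne0$. Let $m\le n$ be the largest integer
with $g_{m-1}\ge g_m$; it exists because $g_i=\infty$ for $i\ll0$. The
integers $g_m,\dots,g_n$ are strictly increasing, so
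$g_n-g_m\ge n-m\ge\xi(n-m)$. That is,
\[
\xi m-g_m\ge\xi n-g_n.
\]
A nonzero $x\in G_m$ of degree $g_m$ is not a boundary. It is a cycle,
because $dx$ is a boundary in $G_{m-1}$ of degree $g_m\le g_{m-1}$.
Therefore $\ged H_m(G)=g_m$, and the left side is at least $\xi n-g_n$.
\end{proof}

\begin{theorem}
\label{thm2.2}
Assume Hypothesis \ref{hyp1.1}. If $0\ne X\in\Dfg{A}$ has finite projective
dimension and $\xi\le1$, then
$\CMreg_\xi(X)=\Torreg_\xi(X)+\CMreg_\xi(A)$.
\end{theorem}

\begin{proof}
Let $F$ be the minimal free resolution of $X$, take $P$ as in Lemma
\ref{lem1.2}, and put $G=\Hom_A(F,P)$. As $F$ is bounded, the sum
$G_n=\bigoplus_{i-j=n}\Hom_A(F_j,P_i)$ is finite, and it is zero for
$n\ll0$. By \eqref{E1.0.1},
\[
g_n:=\ged G_n=\min_{i-j=n}\{\ged P_i-t_j(X)\}.
\]
Because $P$ and $F$ are both minimal, every boundary $d_Pf\pm fd_F$ takes
its values in $\fm P$. By \eqref{E1.0.1} again,
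$\bigoplus_{i-j=n}\Hom_A(F_j,\fm P_i)$ lives in degrees greater than $g_n$.
So Lemma \ref{lem2.1} applies to $G$. Since
$\deg H^n_\fm(X)=-\ged H_n(G)$ by Lemma \ref{lem1.2}, we obtain
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\sup_{n\le w}\{\deg H^n_\fm(X)+\xi n\}
=\sup_{i-j\le w}\{(t_j(X)-\xi j)+(\xi i-\ged P_i)\}.
\end{equation}
For $w=\infty$ this reads
\[
\CMreg_\xi(X)=\Torreg_\xi(X)+\sup_i\{\xi i-\ged P_i\}.
\]
The last term does not depend on $X$, and the case $X=A$ shows that it
equals $\CMreg_\xi(A)$.
\end{proof}

\begin{remark}
\label{rem2.3}
\begin{enumerate}
\item The condition $\xi\le1$ was used once, in the inequality
$n-m\ge\xi(n-m)$. It cannot be relaxed \cite[Remark 3.11(1)]{KWZ2}. Indeed,
for $A=\Bbbk[x]$ with $\deg x=1$ and $\xi>1$, both regularities of $\Bbbk$
are $0$, whereas $\CMreg_\xi(A)=\xi-1$.
\item The degree count does not depend on which complex $P$ resolves.
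Taking $P$ to resolve any $0\ne Y\in\Dfg{A}$ gives the connected graded case
of the formula for $\RHom_A(X,Y)$ in \cite[Proposition 1.5(2)]{WY}.
\end{enumerate}
\end{remark}

Finite values of $w$ give finer information. Let $\CMreg^{\le w}_\xi(X)$
denote the left side of \eqref{E2.2.1}. It is a weighted form of the partial
regularities of commutative algebra; see \cite[Section 5]{Tr}.

\begin{corollary}
\label{cor2.4}
Let $A$, $X$ and $\xi$ be as in Theorem \ref{thm2.2}, let $p=\pdim X$, and
let $w\in\mathbb Z$.
\begin{enumerate}
\item We have
\[
\CMreg^{\le w}_\xi(X)=\max_j\{t_j(X)-\xi j+\CMreg^{\le w+j}_\xi(A)\}.
\]
\item If $\delta=\depth A$ is finite, then $\depth X=\delta-p$ and
\[
\deg H^{\delta-p}_\fm(X)=t_p(X)+\deg H^\delta_\fm(A).
\]
\item If $A$ is AS Gorenstein of type $(d,\bfl)$, then
\[
\CMreg^{\le w}_\xi(X)=\xi d-\bfl+\max_{j\ge d-w}\{t_j(X)-\xi j\}.
\]
\end{enumerate}
\end{corollary}

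\begin{proof}
(1) For $X=A$, \eqref{E2.2.1} says that
$\CMreg^{\le v}_\xi(A)=\sup_{i\le v}\{\xi i-\ged P_i\}$ for every $v$.
Substitute this into \eqref{E2.2.1} with $v=w+j$.

(2) The $j$th term in (1) is $-\infty$ unless $\delta-w\le j\le p$. So no
term contributes when $w<\delta-p$. When $w=\delta-p$, only $j=p$
contributes, and that term is finite.

(3) By \eqref{E1.0.2}, $\CMreg^{\le v}_\xi(A)$ is $\xi d-\bfl$ for $v\ge d$
and $-\infty$ for $v<d$.
\end{proof}

Part (2) is the Auslander--Buchsbaum formula \cite[Theorem 3.2]{Jo1} with
its refinement \cite[Corollary 3.12]{KWZ2}. If $X$ is a module, then
$p\le d$ in part (3), and we recover \cite[Theorem 0.8(1)]{KWZ2}. The other
two parts of that theorem are special cases of the first.

\section{Weighted Artin--Schelter regularity}
\label{sec3}

Theorem \ref{thm0.3} comes from an inequality in which no weight appears.
In the case of equality, we split $\Bbbk$ off a module of finite projective
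dimension. For related splitting criteria over commutative local rings, see
\cite[Corollary 1.3]{Du} and \cite{BI}.

\begin{proposition}
\label{pro3.1}
Suppose that $\delta=\depth A$ is finite. Then $t_\delta(\Bbbk)$ is finite
and
\[
t_\delta(\Bbbk)+\deg H^\delta_\fm(A)\ge0.
\]
If equality holds, then $A$ is AS regular.
\end{proposition}

\begin{proof}
Let $J$ be a minimal injective resolution of ${}_AA$. Its differential kills
socles, so $\Ext^i_A(\Bbbk,A)=\soc J^i$, and this vanishes exactly when
$\Gamma_\fm(J^i)$ does. Hence $\Ext^i_A(\Bbbk,A)=0$ for $i<\delta$, while
$E:=\Ext^\delta_A(\Bbbk,A)$ is nonzero and embeds in $H^\delta_\fm(A)$ as a
graded vector space.

Let $L$ be the minimal free resolution of ${}_A\Bbbk$, and write
$(-)^\vee=\Hom_A(-,A)$. As $E\ne0$, we have $L_\delta\ne0$, so
$t:=t_\delta(\Bbbk)$ is finite. The vanishing of the lower $\Ext$ groups
gives an exact sequence of right modules
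\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
0\to L_0^\vee\to\cdots\to L_\delta^\vee\to M\to0,
\end{equation}
in which the cokernel $M$ contains $E$ as a submodule. Therefore
\[
-t=\ged L_\delta^\vee\le\ged M\le\ged E\le\deg E\le\deg H^\delta_\fm(A),
\]
which is the required inequality.

Suppose that equality holds. Then $E$ lies in the lowest degree $M_{-t}$ of
$M$, so $E\cong\Bbbk(t)^r$ for some $r\ge1$. If $V$ is a vector space
complement of $E$ in $M_{-t}$, then $V\oplus M_{>-t}$ is a submodule
complementary to $E$. Thus $\pdim\Bbbk_A\le\pdim M\le\delta$. Consequently
$\Tor^A_i(\Bbbk,\Bbbk)=0$ for $i>\delta$, so $L$ has length $\delta$ and $A$
has global dimension $\delta$.

It follows that $M=E$, and \eqref{E3.1.1} is a minimal free resolution of
$\Bbbk(t)^r$. All its ranks are then divisible by $r$. Since $L_0^\vee=A$,
we get $r=1$. Dualizing this resolution returns $L$, so
$\Ext^i_{A^{\op}}(\Bbbk,A)$ is also $\Bbbk(t)$ for $i=\delta$ and zero
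otherwise. Hence $A$ is AS Gorenstein of type $(\delta,t)$. Finally,
Stephenson and Zhang \cite{StZ} proved that a noetherian connected graded
algebra of finite global dimension has finite Gelfand--Kirillov dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Keep only the term of index $\delta=\depth A$ in each of the two suprema
defining $\ASreg_\xi(A)$. The weight cancels:
\[
\ASreg_\xi(A)\ge(t_\delta(\Bbbk)-\xi\delta)+(\deg H^\delta_\fm(A)+\xi\delta)
=t_\delta(\Bbbk)+\deg H^\delta_\fm(A).
\]
Proposition \ref{pro3.1} now gives both $\ASreg_\xi(A)\ge0$ and
(3)$\Rightarrow$(1). If $A$ is AS regular, then Hypothesis \ref{hyp1.1}
holds by \eqref{E1.0.2}, and Theorem \ref{thm2.2} with $X=\Bbbk$ gives
$\ASreg_\xi(A)=\CMreg_\xi(\Bbbk)=0$ for $\xi\le1$. This proves
(1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial.
\end{proof}

AS regular algebras are Cohen--Macaulay by \eqref{E1.0.2}, so Theorem
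\ref{thm0.3} contains \cite[Theorem 0.6]{KWZ2}.

\section{Related inequalities}
\label{sec4}

Two inequalities hold with no condition on $\xi$ or on $\pdim X$. They are
due to J{\o}rgensen \cite[Theorems 2.5 and 2.6]{Jo3} for $\xi=1$ and to
Kirkman, Won and Zhang \cite[Theorem 0.3]{KWZ2} in general. For completeness
we derive them from the estimate \cite[Proposition 1.4(1)]{WY}, whose proof
we include. No novelty is claimed for this section.

\begin{proposition}
\label{pro4.1}
Suppose that $A$ has a balanced dualizing complex $R$. For
$0\ne X\in\Dfg{A}$ and $\xi\in\mathbb R$,
\begin{enumerate}
\item $\CMreg_\xi(X)\le\Torreg_\xi(X)+\CMreg_\xi(A)$;
\item $\Torreg_\xi(X)\le\CMreg_\xi(X)+\Torreg_\xi(\Bbbk)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a complex $Y$, put $\ged_\xi Y=\inf_n\{\ged H^n(Y)+\xi n\}$. Let $F$ be
the minimal free resolution of $X$, and let $Y$ be a bounded complex with
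finitely generated cohomology. Each $H^n(\Hom_A(F,Y))$ involves only
finitely many $F_j$. The long exact sequences of the brutal truncations of
$F$ therefore give it a finite filtration by subquotients of the spaces
$\Hom_A(F_j,H^{n-j}(Y))$. By \eqref{E1.0.1},
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
-\ged_\xi\RHom_A(X,Y)\le\Torreg_\xi(X)-\ged_\xi Y.
\end{equation}

The functor $D=\RHom_A(-,R)$ is a duality from $\Dfg{A}$ to $\Dfg{A^{\op}}$
\cite[Section 3]{Ye}, and $D(X)\cong\mathrm R\Gamma_\fm(X)'$
\cite[Theorems 5.1 and 6.3]{VdB}. So $\CMreg_\xi(X)=-\ged_\xi D(X)$ and
$D(\Bbbk)\cong\Bbbk$. Part (1) is \eqref{E4.1.1} with $Y=R=D(A)$. For part
(2), minimality of $F$ and the duality give
\[
\Torreg_\xi(X)=-\ged_\xi\RHom_A(X,\Bbbk)
=-\ged_\xi\RHom_{A^{\op}}(\Bbbk,D(X)).
\]
Now apply \eqref{E4.1.1} over $A^{\op}$, noting that $\Torreg_\xi(\Bbbk)$ is
the same on both sides.
\end{proof}

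\end{document}
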